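# Minimizers of the causal action in infinite dimensions: existence, and instability of the Minkowski vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the causal action principle has nonzero minimizers on an infinite-dimensional Hilbert space, for every spin dimension and every positive multiplier of the boundedness constraint. We also prove that no translation invariant causal fermion system is a minimizer, and neither is any static system having a nonzero physical wave function in $L^4$. For the regularized Dirac sea, static unitary transformations arbitrarily close to the identity make the Finster–Kamran quasilocal mass functional negative.

## 1. Setting and results

Let $\mathcal H$ be a separable complex Hilbert space, $n\ge1$ and $\kappa>0$. Let $\mathcal F$ be the set of self-adjoint operators of finite rank with at most $n$ positive and at most $n$ negative eigenvalues. Let $\mathcal F_1$ be the subset of trace one. An operator is *regular* if it has rank $2n$. Norms of operators are Hilbert–Schmidt norms unless marked otherwise, and $|x|=(x^2)^{1/2}$.

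If $\lambda_1,\dots,\lambda_{2n}$ are the nontrivial eigenvalues of $xy$, the Lagrangian is
$$\mathcal L(x,y)=\frac1{4n}\sum_{i,j}\big(|\lambda_i|-|\lambda_j|\big)^2+\kappa\Big(\sum_i|\lambda_i|\Big)^2 .$$
The last term is the multiplier term of the boundedness constraint. For a Borel measure $\rho$ on $\mathcal F_1$ and a signed measure $\nu$, put
$$\ell(x)=\int\mathcal L(x,y)\,d\rho(y),\qquad \mathcal S(\nu)=\iint\mathcal L\,d\nu\,d\nu,\qquad \Delta\mathcal S(\nu)=2\int\ell\,d\nu+\mathcal S(\nu).$$
We read $\Delta\mathcal S(\nu)$ as the integral of $\mathcal L$ against $(\rho+\nu)^{\otimes2}-\rho^{\otimes2}$, and allow the value $+\infty$.

A measure with $\ell$ finite on its support is a *minimizer under variations of finite volume* if $\Delta\mathcal S(\nu)\ge0$ for every finite signed measure $\nu$ on $\mathcal F_1$ with total mass zero and $\rho+\nu\ge0$. A nonzero minimizer satisfies the Euler–Lagrange equations
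$$\ell|_{\operatorname{supp}\rho}=\inf_{\mathcal F_1}\ell=s>0\qquad\text{(almost everywhere on the support).}\tag{EL}$$
Unlike [10], we do not subtract $s$ from $\ell$.

### Previous results

Finster and Platzer [10] defined the total mass of a static minimizer or critical point relative to a vacuum. They proved its positivity under an energy condition and further hypotheses. Finster and Kamran [4] derived positivity instead from the hypothesis that the vacuum is a minimizer. Minimality of a regularized Minkowski vacuum is also assumed in [3], and in the recent derivation of the Einstein equations [7].

These spacetimes require $\dim\mathcal H=\infty$ and infinite volume. In that setting it was open whether any nonzero minimizer exists; see [5, Chapter 12] and [6]. The best existence results were the following.

- Finster [1] proved existence for $\dim\mathcal H<\infty$.
- Finster and Langer [8] treated Lagrangians of compact range, or with suitable decay, on locally compact spaces.
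- Langer [11] constructed a limit measure in infinite dimensions. It may be zero, and its minimality requires decay of the Lagrangian and assumptions on the measure obtained.
- The homogeneous problem [2, 12] minimizes only among translation invariant configurations on a compact momentum domain.

### New results

**Theorem A (existence).** *Let $\dim\mathcal H=\infty$. Choose $n$ positive and $n$ negative numbers $\beta_1,\dots,\beta_{2n}$ with distinct absolute values and sum one. There are a measure $\rho$ on $\mathcal F_1$ and constants $s,C>0$ with the following properties.*

1. *The support of $\rho$ is an infinite, uniformly separated sequence of regular operators, each of weight in $[1/4,4]$. Their ranges span a dense subspace of $\mathcal H$, and their nonzero eigenvalues converge to the $\beta_i$.*
2. *The function $\ell$ is continuous on $\mathcal F$, equals $s$ on $\operatorname{supp}\rho$, and satisfies $s(\operatorname{tr}x)^2\le\ell(x)\le C\|x\|^2$.*
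3. *For every finite signed Borel measure $\nu$ on $\mathcal F$ with $\rho+\nu\ge0$,*
$$\Delta\mathcal S(\nu)\ge2s\int(\operatorname{tr}x)^2\,d\nu. \tag{1}$$

*In particular, $\rho$ is a minimizer under variations of finite volume, and there are continuum many unitarily inequivalent minimizers.*

Inequality (1) also covers the original formulation with three constraints. If $\nu$ preserves the volume and the integrated trace, the right side equals $2s\int(\operatorname{tr}x-1)^2d\nu\ge0$. If in addition $\nu$ does not increase the boundedness functional, then it cannot decrease the action without the $\kappa$-term.

Call $\rho$ *static* if it is the image of $dt\,d\mu(y)$ under $(t,y)\mapsto U_tyU_t^{-1}$. Here $U_t=e^{-itH}$ is a unitary group and $\mu$ is $\sigma$-finite. Call $\rho$ *translation invariant* if it is the image of Lebesgue measure under $a\mapsto U_ax_0U_a^{-1}$, for a strongly continuous unitary representation of $\mathbb R^d$, $d\ge1$. The $L^4$ norm $[u]$ of the physical wave function of $u\in\mathcal H$ is given by
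$$[u]^4=\int\langle u,|y|u\rangle^2\,d\rho(y).$$

**Theorem B (obstruction).** *The infimum of $\ell$ over the regular operators in $\mathcal F_1$ is zero in each of the following cases:*

- *(a) $\dim\mathcal H=\infty$ and $[u]<\infty$ for all $u$;*
- *(b) $\rho$ is static and $0<[u]<\infty$ for some $u$;*
- *(c) $\rho$ is translation invariant and $\ell(x_0)<\infty$.*

*Hence no translation invariant causal fermion system satisfies* (EL)*. In particular, no translation invariant regularization of the Minkowski vacuum is a minimizer.*

For static systems put $\mathcal L^{\rm st}(x,y)=\int\mathcal L(x,U_tyU_t^{-1})\,dt$, and define the area $\mathcal A_\mu(\Omega)=\int_\Omega\int_{\Omega^c}\mathcal L^{\rm st}\,d\mu\,d\mu$. The positive mass theorems of [4] rest on the nonnegativity of
$$\mathfrak M_{\tilde\mu,\mu}(\tilde\Omega,\Omega)=2\int_{\tilde\Omega}d\tilde\mu(x)\int_{\Omega^c}d\mu(y)\,\mathcal L^{\rm st}(x,y)-\mathcal A_{\tilde\mu}(\tilde\Omega)-\mathcal A_\mu(\Omega)$$
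for sets of equal volume. Unitary operators act on sets and measures by conjugation.

**Theorem C (negative mass).** *Let $\rho$ be static, $\mu(\Omega)<\infty$, and*
$$\int_\Omega d\mu(x)\int d\rho(y)\,\big(\operatorname{tr}|x||y|\big)^2<\infty. \tag{2}$$
*For every $\theta>0$ there are unitary functions $G_k$ of $H$, with $\|G_k-1\|_{\rm op}\le\theta$, such that*
$$\mathfrak M_{G_k\mu,\mu}(G_k\Omega,\Omega)\longrightarrow-2(1-\cos^4\theta)\,\mathcal A_\mu(\Omega).$$
*Moreover, $\ell(G_kxG_k^{-1})\to\cos^4\theta\;\ell(x)$ in $L^1(\Omega,\mu)$. For the mollified Dirac sea in four-dimensional Minkowski space, every ball $\Omega$ satisfies* (2) *and has $\mathcal A_\mu(\Omega)>0$.*

Theorems B and C do not contradict the conditional theorems of [4, 7, 10]. They show that minimality of the Minkowski vacuum cannot hold on the full operator space. They do not exclude critical points, or minimality in a restricted class of operators. The minimizers of Theorem A are discrete. We leave open whether static minimizers without $L^4$ wave functions exist.

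**Idea of the existence proof.** Finitely many points can be held in place by an external potential $\sum_A\mathcal L(\cdot,A)$. We replace half of this potential by the field of very many new points, each with a tiny component in the old Hilbert space. The new points are held by a new potential, which vanishes on the old space. After infinitely many steps no external potential remains. The indefinite signature keeps $\langle u,yu\rangle$ square integrable, although Theorem B(a) forbids this for $\langle u,|y|u\rangle$.

## 2. Smooth minorants of the Lagrangian

Let $S=\operatorname{diag}(1,-1,\dots,1,-1)$ on $\mathbb C^{2n}$, and let $\Pi$ project onto the first two coordinates. The elements of $\mathcal F$ are exactly the operators $x=\Psi^*S\Psi$ with $\Psi:\mathcal H\to\mathbb C^{2n}$. One can choose $\Psi^*\Psi=|x|$.

If $y=\Psi'^*S\Psi'$ and $Y=\Psi\Psi'^*$, the nontrivial eigenvalues of $xy$ are those of $SYSY^*$. Thus
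$$\mathcal L(x,y)=\phi(Y),\qquad \operatorname{tr}(xy)=\tau(Y):=\operatorname{tr}(SYSY^*),$$
where $\phi$ is continuous and homogeneous of degree four. Since the sum of the absolute eigenvalues is at most the trace norm,
$$\kappa\,\tau(Y)^2\le\phi(Y)\le(1+\kappa)\|Y\|^4. \tag{3}$$
Put $\gamma=1-\frac1{2n}+\kappa$.

A *minorant* is a smooth, compactly supported function $f$ with $0\le f\le\phi$ and $f(Y(2\Pi-1))=f(Y)$. The function $\phi$ has this symmetry, so it can be imposed on $f$ by averaging. It implies
$$df_Y[Z]=df_Y[Z\Pi]\qquad\text{if }Y=Y\Pi. \tag{4}$$
We say that $f$ *touches at* $Y$ if $f(Y)=\phi(Y)$. Every minorant touches at the zeros of $\phi$.

**Lemma 1.** *Let $Y_0=Y_0\Pi$ have rank $k\in\{1,2\}$, and suppose $SY_0SY_0^*$ has $k$ nonzero eigenvalues. At every $Y_1=Y_1\Pi$ of rank $k$ near $Y_0$ there is a touching minorant, with uniformly bounded $C^2$ norm. For $k=1$ it can be chosen equal to $\gamma\tau(Y)^2+O(\|Y-Y_1\|^2)$.*

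*Consequently, there is a touching minorant at every $Y_0=\Pi Y_0\Pi$.*

*Proof.* Near $Y_0$, the $k$ large eigenvalues of $SYSY^*$ are separated from the others. Their sum $t_1$ and product $t_2$ are therefore smooth. They are real, because the spectrum of a product of two Hermitian matrices is invariant under conjugation.

If $k<2n$, the product of the $k+1$ largest absolute eigenvalues is at most
$$\|\wedge^{k+1}(SYSY^*)\|_{\rm op}\le\|\wedge^{k+1}Y\|_{\rm op}^2\le C\|Y-Y_1\|^2 .$$
So the other eigenvalues are $O(\|Y-Y_1\|^2)$. Up to an error of this order, $\phi$ equals $\gamma\tau^2$ if $k=1$, and
$$\gamma\max\{t_1^2,\ 4t_2,\ t_1^2-4t_2\}-2|t_2|$$
if $k=2$. As $t_2\ne0$, this is a maximum of smooth functions. Take a branch that is active at $Y_1$ and subtract $C\|Y-Y_1\|^2$. The result is positive on a fixed small neighborhood of $Y_0$. Multiply by a cutoff supported there and symmetrize.

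If $Y_0=\Pi Y_0\Pi$, then either $\phi(Y_0)=0$ or the hypothesis of the first part holds. ∎

A *pin* is a map $\xi=\Pi\xi:\mathcal H\to\mathbb C^{2n}$ of rank two. Put $A_\xi=\xi^*S\xi$. The pin creates the potential $\mathcal L(x,A_\xi)=\phi(\Psi\xi^*)$. Giving a pin the *weight* $\omega>0$ means replacing $\xi$ by $\omega^{1/4}\xi$ and each associated minorant $f$ by $\omega f(\omega^{-1/4}\,\cdot)$.

For $p,q\in\mathcal H$, let $(p,q)$ denote the map
$$\xi u=2^{-1/2}\big(\langle p+q,u\rangle,\ \langle p-q,u\rangle,\ 0,\dots,0\big).$$
It is a pin if $p,q$ are independent. We have
$$A_\xi=|p\rangle\langle q|+|q\rangle\langle p|,\qquad \tau(\Psi\xi^*)=2\operatorname{Re}\langle p,xq\rangle.$$
The matrix $\Psi\xi^*$ depends only on $\Psi p$ and $\Psi q$. If $xp=0$ or $xq=0$, then $xA_\xi$ is nilpotent, so $\mathcal L(x,A_\xi)=0$.

## 3. Holding one point in place

In Sections 3 and 4, all measures $\mu$ are positive and finitely supported. Constants $c_0,C_0>0$ depend only on $n$, $\kappa$ and the $\beta_i$.

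Order the $\beta_i$ so that $B_0:=\operatorname{diag}(\beta_i)=DSD$, with $D$ positive and diagonal. Set $s=2\phi(D^2)$.

A *site* $v$ consists of maps $J_v,\zeta_v:\mathcal H\to\mathbb C^{2n}$ with
$$J_vJ_v^*=1,\qquad \zeta_vJ_v^*=0,\qquad \|\zeta_v\|\le r,$$
where $r>0$ is fixed below. Its *block* is the range of $J_v^*$. Put
$$\Psi_v=DJ_v+\zeta_v,\qquad z_v=\Psi_v^*S\Psi_v,\qquad T=D^{-1}\Psi_v,\qquad Q=1-J_v^*T.$$
Then $\Psi_vQ=0$ and $J_vz_v=B_0T$. For $x\in\mathcal F$ write $R=J_vx$ and $B=RJ_v^*$, and put
$$h=R-(\operatorname{tr}B)B_0T=\big(B-(\operatorname{tr}B)B_0\big)T+RQ.$$
The *cell* of $v$ is
$$K_v=\{x\in\mathcal F:\ \operatorname{tr}B=1,\ \|h\|\le r\}.$$

For small $r$, the matrix $B$ is invertible on $K_v$. Since $x$ has rank at most $2n$, it follows that $x=R^*B^{-1}R$. So $h$ is a coordinate on $K_v$, ranging over a ball in a real Hilbert space. Derivatives on $K_v$ refer to this coordinate.

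By the implicit function theorem there is a smooth matrix function $\Lambda$ near $B_0$ with $\Lambda(B)^*S\Lambda(B)=B^{-1}$ and $\Lambda(B_0)=SD^{-1}$. On $K_v$ put
$$\Psi(x)=\Lambda(B)R,\qquad \Phi(x)=\Psi(x)-\Psi_v.$$
Then $x=\Psi(x)^*S\Psi(x)$ and $\|\Phi(x)\|\le C_0\|h\|$.

We fix $r$ so small that the following hold.

- $\|T\|_{\rm op}\le2$ and $|\operatorname{tr}z_v-1|\le1/2$.
- On $K_v\times K_v$ we have $\mathcal L\ge s/4$, and $\mathcal L$ has $C^2$ norm at most $C_0$. This is possible because $SD^2SD^2$ has the simple positive eigenvalues $\beta_i^2$.
- $\|x-J_v^*B_0J_v\|\le\|B_0\|/4$ on $K_v$. Hence the cones $\mathbb RK_v$ of sites with orthogonal blocks are separated by a fixed angle.

For a measure $\mu$ put $m_v=\mu(K_v)$ and
$$\mathcal D_v(\mu)=(m_v-1)^2+\int_{K_v}\|h\|^2d\mu.$$
Treating $m_v\le2$ and $m_v>2$ separately gives
$$\int_{K_v}\|h\|\,d\mu\le C_0\,\mathcal D_v^{1/2}. \tag{5}$$

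Let $P$ be an orthogonal projection of finite rank with $J_vP=J_v$ and $\zeta_vP=\zeta_v$. Define
$$\Sigma_v(x)=\|B-(\operatorname{tr}B)B_0\|^2+\|RQP\|^2 .$$
Since $QP^\perp=P^\perp$,
$$\|h\|^2\le8\big(\Sigma_v(x)+\|J_vxP^\perp\|^2\big). \tag{6}$$
If $x\notin\mathbb RK_v$, then $\|h\|\ge r|\operatorname{tr}B|$. So there is a fixed constant $C_1\ge1$ with
$$\|J_vx\|^2\le C_1\big(\Sigma_v(x)+\|J_vxP^\perp\|^2\big)\qquad(x\in\mathcal F\setminus\mathbb RK_v). \tag{7}$$

Put $\Gamma_0=2ns+1$ and
$$\Theta_P(x)=\Gamma_1\|PxP^\perp\|^2+\Gamma_0\|P^\perp xP^\perp\|^2,$$
where $\Gamma_1$ is fixed in the next lemma. This penalty stands in for the points that have not yet been constructed.

**Lemma 2.** *There are $\Gamma_1\ge3C_1\Gamma_0$ and $\varepsilon_0>0$, depending only on $n,\kappa,B_0$, with the following property. Let $v$ and $P$ be as above, with $\operatorname{rank}P>2n$ and $\|\zeta_v\|\le\varepsilon_0$. Let $F$ be a real function on $K_v$ that depends only on $hP$ and has $C^2$ norm at most $\varepsilon_0$. Then there are finitely many pins $\xi=\xi P$, with minorants $f_\xi^{\rm in}$ and $f_\xi^{\rm out}$, such that:*

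- *(a) $\mathcal L(x,A_\xi)=0$ if $J_vx=0$, and $\sum_\xi\langle u,A_\xi u\rangle^2\le C_0\|J_vu\|^2\|u\|^2$.*
- *(b) $\sum_\xi f^{\rm out}_\xi(\Psi\xi^*)\ge3\Gamma_1\Sigma_v(\Psi^*S\Psi)$ for all $\Psi$ in any prescribed bounded set.*
- *(c) $f^{\rm in}_\xi$ touches at $\Psi_v\xi^*$. On measures carried by $K_v$, the functional*
$$E_v(\mu)=\mathcal S(\mu)+2\int\Big(F+\sum_\xi f^{\rm in}_\xi(\Psi(x)\xi^*)+\Theta_P-s(\operatorname{tr}x)^2\Big)d\mu$$
*satisfies $E_v(\mu)-E_v(\delta_{z_v})\ge c_0\mathcal D_v(\mu)$.*

*Proof.* We use the standard fact that a Hermitian form vanishing on the null cone of the indefinite form $B_0$ is a multiple of $B_0$.

*Pins that balance the forces.* Consider on $K_v$ the function
$$g_0(x)=s(\operatorname{tr}x)^2-\mathcal L(x,z_v)-F(x).$$
The variable $RP^\perp$ enters only through the trace, and there quadratically. So the first-order Taylor polynomial of $g_0$ at $z_v$ can be written as
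$$\lambda(B)-\tfrac12\lambda(B_0)+\lambda'(RQP), \tag{8}$$
with real linear functionals $\lambda,\lambda'$. If $\zeta_v=0$ and $F=0$, then $\lambda'=0$ and $\lambda$ is a fixed functional $\lambda_0$, with $\lambda_0(B_0)=2(s-\phi(D^2))=s$. In general $(\lambda,\lambda')=(\lambda_0,0)+O(\varepsilon_0)$, uniformly in $P$.

For $\pi\in\mathbb C^{2n}$ put $\lambda_\pi(B)=\langle\pi,B_0\pi\rangle\langle\pi,B\pi\rangle$. If $\lambda_\pi(B)\ge0$ for all $\pi$, then $B$ vanishes on the null cone, so $B\in\mathbb R_{\ge0}B_0$. By duality, the convex cone generated by the $\lambda_\pi$ is dense in the half-space $\{\lambda(B_0)\ge0\}$. It therefore contains $\lambda_0$ in its interior.

Hence there are finitely many fixed non-null vectors $\pi_j$ such that every $\lambda$ near $\lambda_0$ has the form
$$\lambda=8\gamma\sum_j\omega_j\lambda_{\pi_j},\qquad c_0\le\omega_j\le C_0.$$
The $\pi_j$ necessarily span $\mathbb C^{2n}$. So there are vectors $k_j\in\operatorname{ran}(QP)$ of bounded norm with
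$$\lambda'(RQP)=8\gamma\sum_j\omega_j\langle\pi_j,B_0\pi_j\rangle\operatorname{Re}\langle\pi_j,Rk_j\rangle .$$

Take the pins $(J_v^*\pi_j,\ J_v^*\pi_j+k_j)$ with weights $\omega_j$. As $\Psi_vk_j=0$, each unweighted matrix $\Psi_v\xi^*$ is a fixed matrix of rank one with $\tau\ne0$. Let $f^{\rm in}$ be the minorant of Lemma 1, and let $f^{\rm out}=0$. The sum of the $f^{\rm in}$ is
$$4\gamma\sum_j\omega_j\big(\langle\pi_j,B\pi_j\rangle+\operatorname{Re}\langle\pi_j,Rk_j\rangle\big)^2+O(\|h\|^2).$$
Its first-order Taylor polynomial is (8). It therefore differs from $g_0$ by at most $C_2\|h\|^2$, with $C_2$ independent of $\Gamma_1$ and $P$.

*Pins that provide stiffness.* Take two further families:

- the pins $(J_v^*\pi,J_v^*\pi)$, for finitely many fixed null vectors $\pi$ such that the equations $\langle\pi,B\pi\rangle=0$ cut out $\mathbb RB_0$;
- the pins $(p,Qe)$ and $(p,iQe)$, where $p$ runs through an orthonormal basis of the block, and $e$ through an orthonormal basis of its orthogonal complement in $P\mathcal H$.

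All of them satisfy $\mathcal L(z_v,A_\xi)=0$, and $\sum_\xi\tau(\Psi\xi^*)^2\ge c_0\Sigma_v$. For both minorants use $\kappa\tau^2$ times a radial cutoff equal to one on a sufficiently large ball. A common weight proportional to $\Gamma_1$ gives (b), and the same bound for the $f^{\rm in}$ of these pins on $K_v$.

Some of the pairs above have $q=p$. Replace each of these by the two pins $(p,p\pm k_0)$ with half the weight, where $k_0$ is a unit vector in $\operatorname{ran}(QP)$. This preserves $\Psi_v\xi^*$ and the total first-order Taylor polynomial, and it does not decrease $\sum\tau^2$. Now all pins have rank two.

Statement (a) holds because every $p$ lies in the block and $\sum_e|\langle Qe,u\rangle|^2\le\|Q^*u\|^2$.

*Proof of (c).* Let $g$ be the integrand in $E_v$ plus $\mathcal L(x,z_v)$. Then $g(z_v)=0$, and (6) gives $g\ge(\Gamma_1/8-C_2)\|h\|^2$. Moreover,
$$E_v(\mu)-E_v(\delta_{z_v})=2\int g\,d\mu+\mathcal S(\mu-\delta_{z_v}).$$
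Write $\mu-\delta_{z_v}=(m_v-1)\delta_{z_v}+(\mu-m_v\delta_{z_v})$. The $C^2$ bound on $\mathcal L$ and the Cauchy–Schwarz inequality give
$$\mathcal S(\mu-\delta_{z_v})\ge\tfrac s8(m_v-1)^2-C_3m_v\int\|h\|^2d\mu .$$
If $m_v$ exceeds a fixed constant, we use instead
$$\mathcal S(\mu-\delta_{z_v})\ge\tfrac s4m_v^2-C_3m_v\ge\tfrac s8(m_v-1)^2.$$
The constant $C_3$ does not depend on $\Gamma_1$. Taking $\Gamma_1$ large proves (c). ∎

## 4. Replacing pins by points

A *stage* consists of:

- an orthogonal projection $P$ of finite rank;
- a finite set $I$ of sites with $\Psi_v=\Psi_vP$, whose blocks are orthogonal and span $P\mathcal H$;
- a finite list of pins $\xi=\xi P$;
- for each pin and each $v\in I\cup\{o\}$, a minorant $f_{\xi,v}$ touching at $\Psi_v\xi^*$.

The extra index $o$ refers to the outside region
$$K_o=\{x\in\mathcal F:\|x\|=1\}\setminus\bigcup_{v\in I}\mathbb RK_v .$$
We put $\Psi_o=0$, $z_o=0$ and $\mathcal D_o(\mu)=m_o=\mu(K_o)$. On $K_o$, let $\Phi(x)=\Psi(x)$ be a factor of $x$ with $\Psi(x)^*\Psi(x)=|x|$, chosen once and for all.

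For $x\in K_v$ and measures on the union of the $K_v$, $v\in I\cup\{o\}$, define
$$W(x)=\sum_\xi f_{\xi,v}(\Psi(x)\xi^*)+\Theta_P(x)-s(\operatorname{tr}x)^2,\qquad E(\mu)=\mathcal S(\mu)+2\int W\,d\mu .$$
Put $\mathcal D=\sum_{v\in I\cup\{o\}}\mathcal D_v$ and $\rho_I=\sum_{v\in I}\delta_{z_v}$. The stage is *stable* if there is $c>0$ with
$$E(\mu)-E(\rho_I)\ge c\,\mathcal D(\mu)\qquad\text{for all }\mu.$$

Since $(\operatorname{tr}x)^2\le2n\|x\|^2$ and $\Gamma_1\ge2\Gamma_0$,
$$\Theta_P(x)-s(\operatorname{tr}x)^2\ge\|x\|^2-\Gamma_0\|PxP\|^2. \tag{9}$$
So the empty stage, with $P=0$, is stable.

We also associate with a stage the functions
$$V(x)=\sum_\xi\mathcal L(x,A_\xi),\qquad \mathcal N(u)=\sum_{v\in I}\langle u,z_vu\rangle^2+\sum_\xi\langle u,A_\xi u\rangle^2 .$$

**Proposition 3.** *Given a stable stage and $\varepsilon>0$, there is a stable stage, marked by $+$, with $I_+\supsetneq I$ and the following properties.*

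- *(i) Every new site has $\|\zeta_w\|\le\varepsilon$.*
- *(ii) If $x=PxP$, then $V_+(x)=\frac12V(x)$ and $\sum_{w\in I_+\setminus I}\mathcal L(x,z_w)=\frac12V(x)$.*
- *(iii) If $\|u\|\le1$, then $\mathcal N_+(u)\le\mathcal N(Pu)+C_0\|(P_+-P)u\|^2+\varepsilon$.*

*Proof.* Let $N$ be large and $b=(2N)^{-1/4}$. Constants $c,C$ and all $O(\cdot)$ terms may depend on the given stage, but not on $N$.

**Step 1: the new sites.** Give each pin $\xi$ exactly $N$ *children* $w$, with
$$\Psi_w=DJ_w+b\,\xi .$$
Their blocks are mutually orthogonal and orthogonal to $P\mathcal H$. This defines $I_+$ and $P_+$. Replace $\xi$ by the *remainder pin* $\xi-\eta$ with weight $\frac12$, where
$$\eta=\frac1{Nb}\sum_{w\text{ child of }\xi}\Pi DJ_w,\qquad \|\eta\|=O(b).$$
The shift $\eta$ will cancel the force that pulls the old points into the new directions. On the old cells and on the outside region, the remainder pin keeps the minorants of $\xi$. They still touch, because $\Psi_v\eta^*=0$.

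The empty stage has no pins. In that case we add $N$ sites with $\zeta_w=0$, and read the formulas below with $\xi=0$, $f=0$ and no remainder pin.

If $w$ is a child of another pin $\xi'$, then $\Psi_w(\xi-\eta)^*=b\,\xi'\xi^*$. If $w$ is a child of $\xi$, then
$$\Psi_w(\xi-\eta)^*=b\,(\xi\xi^*-2b^2D^2\Pi).$$
By Lemma 1, in both cases there is a touching minorant of the form $b^4f(\cdot/b)$ with $\|f\|_{C^2}\le C$. Use it for the remainder pin on $K_w$. The sum $F_w^{\rm rem}$ of these weighted minorants has $C^2$ norm $O(b^2)$ on $K_w$.

**Step 2: interactions between cells.** Let $w$ be new, $v\ne w$, $x\in K_v$ and $y\in K_w$. Write $\Phi=\Phi(x)$, $\Phi'=\Phi(y)$ and $L_{vw}=\mathcal L(z_v,z_w)$. We claim that
$$\mathcal L(x,y)\ge L_{vw}+u_{vw}(x)+u_{wv}(y)-Ce_{vw}(x,y), \tag{10}$$
with the functions given below.

*Suppose $v\in I\cup\{o\}$ and $w$ is a child of $\xi$.* Put $f=f_{\xi,v}$, $Y=\Psi(x)\xi^*$ and $Y_v=\Psi_v\xi^*$. By homogeneity,
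$$\mathcal L(x,y)\ge b^4f\Big(Y+b^{-1}\big(\Phi J_w^*D+\Psi_v\Phi'^*+\Phi\Phi'^*\big)\Big).$$
Remove $\Phi\Phi'^*$ using the Lipschitz bound on $f$, and then expand at $Y$. In the term containing $\Phi'$, replace $df_Y$ by $df_{Y_v}$. This gives (10) with $L_{vw}=b^4f(Y_v)$ and
$$\begin{aligned}
u_{vw}&=b^4\big(f(Y)-f(Y_v)\big)+b^3df_Y[\Phi J_w^*D],\\
u_{wv}&=b^3df_{Y_v}[\Psi_v\Phi'^*],\\
e_{vw}&=b^3\|\Phi\|\|\Phi'\|+b^2\|\Phi J_w^*\|^2+b^2\|\Phi'\|^2 .
\end{aligned}$$

*Suppose $v,w$ are children of $\xi,\xi'$, possibly the same pin.* Let $f$ be a minorant touching at $Y_0=\xi\xi'^*$. Then
$$\mathcal L(x,y)\ge b^8f\Big(Y_0+b^{-2}\big(\Phi\Psi_w^*+\Psi_v\Phi'^*+\Phi\Phi'^*\big)\Big).$$
The same argument gives (10) with $L_{vw}=O(b^8)$ and
$$\begin{aligned}
u_{vw}&=b^6df_{Y_0}[\Phi\Psi_w^*],\qquad u_{wv}=b^6df_{Y_0}[\Psi_v\Phi'^*],\\
e_{vw}&=b^6\big(\|\Phi\|^2+\|\Phi'\|^2\big)+b^4\big(\|\Phi J_w^*\|^2+\|\Phi'J_v^*\|^2\big).
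\end{aligned}$$
We make this choice once for each unordered pair.

There are $O(b^{-4})$ new sites. Hence
$$F_w^{\rm int}=\sum_{v\ne w}(L_{vw}+u_{wv})$$
has value $O(b^4)$ at $z_w$ and $C^2$ norm $O(b^2)$ on $K_w$.

**Step 3: the new pins.** The function $F_w^{\rm int}+F_w^{\rm rem}$ depends only on $hP_+$. For large $N$ we can apply Lemma 2 to each new site $w$, with this function and the projection $P_+$. Add the resulting pins to the list. For the pins of $w$, use $f^{\rm in}$ on $K_w$ and $f^{\rm out}$ elsewhere. The latter touch at all other sites by Lemma 2(a). This defines the new stage.

Statement (i) is clear. Statement (ii) follows from $Nb^4=\frac12$, $\eta P=0$ and Lemma 2(a).

For (iii), note that a child $w$ of $\xi$ satisfies
$$\langle u,z_wu\rangle=b^2\langle u,A_\xi u\rangle+\langle J_wu,B_0J_wu\rangle+O(b\|J_wu\|).$$
Regard the three terms as vectors in $\ell^2$, indexed by the new sites. The last has norm $O(b)$. The first two are bounded and have inner product $O(b^2)$. So the new sites contribute at most
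$$\tfrac12\sum_\xi\langle u,A_\xi u\rangle^2+C_0\|(P_+-P)u\|^2+O(b)$$
to $\mathcal N_+(u)$. The remainder pins contribute $\frac12\sum_\xi\langle u,A_\xi u\rangle^2+O(b)$. The new pins contribute at most $C_0\|(P_+-P)u\|^2$, by Lemma 2(a). This proves (iii).

It remains to prove stability.

**Step 4: the new pins supply the old penalty.** Let $x$ lie in an old cell or in the new outside region. Then $x\notin\mathbb RK_w$ for every new $w$. In the notation of the site $w$ we have $J_wxP=RQP+bBD^{-1}\xi$, so
$$\|J_wxP\|^2\le2\Sigma_w(x)+Cb^2\|J_wx\|^2.$$
For large $N$, this and (7) give
$$\begin{aligned}
\Theta_P(x)-\Theta_{P_+}(x)&\le\sum_w\Big(\Gamma_1\|J_wxP\|^2+2\Gamma_0\|J_wx\|^2-\Gamma_1\|J_wxP_+^\perp\|^2\Big)\\
&\le\sum_w\Big(2\Gamma_1\Sigma_w+3\Gamma_0\|J_wx\|^2-\Gamma_1\|J_wxP_+^\perp\|^2\Big)\\
&\le3\Gamma_1\sum_w\Sigma_w(x).
\end{aligned}$$
By Lemma 2(b), therefore,
$$W_+(x)\ge\widetilde W(x):=\tfrac12\sum_\xi f_{\xi,v}\big(\Psi(x)(\xi-\eta)^*\big)+\Theta_P(x)-s(\operatorname{tr}x)^2 .$$

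Split a measure as $\mu=\sigma+\sum_w\mu_w$, where $\mu_w$ is its restriction to the new cell $K_w$. Then $\sigma$ is admissible for the old stage, and $\mathcal D_+(\mu)=\mathcal D(\sigma)+\sum_w\mathcal D_w$. We obtain
$$\begin{aligned}
E_+(\mu)\ge{}&\mathcal S(\sigma)+2\int\widetilde W\,d\sigma+\sum_w\Big(E_w(\mu_w)-2\int F^{\rm int}_w\,d\mu_w\Big)\\
&+2\sum_{\{v,w\}}\iint\mathcal L\,d\mu_v\,d\mu_w .
\end{aligned}\tag{11}$$
The last sum runs over the unordered pairs of Step 2. Equality holds for $\mu=\rho_{I_+}$. We will repeatedly use
$$\sum_w\mathcal D_w^{1/2}\le Cb^{-2}\,\mathcal D_+^{1/2}. \tag{12}$$

**Step 5: distant competitors.** The sum of all $L_{vw}$ is $O(1)$. So (11) gives
$$E_+(\rho_{I_+})=\sum_wE_w(\delta_{z_w})+O(1).$$
By (5) and (12),
$$\sum_w\int|F_w^{\rm int}|\,d\mu_w\le C\big(1+\mathcal D_+^{1/2}\big).$$
Next,
$$\mathcal S(\sigma)\ge\frac s4\sum_{v\in I}m_v^2\qquad\text{and}\qquad \mathcal S(\sigma)\ge c\Big(\int\|PxP\|^2d\sigma\Big)^2 .$$
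For the second bound, consider the positive operator $\int|x\rangle\langle x|\,d\sigma$ on the space of Hilbert–Schmidt operators. By (3), $\mathcal S(\sigma)$ is at least $\kappa$ times its squared Hilbert–Schmidt norm. Its compression to the finite-dimensional space $\{x=PxP\}$ has trace $\int\|PxP\|^2d\sigma$, and the bound follows from the Cauchy–Schwarz inequality.

Together with (9), these two bounds give $\mathcal S(\sigma)+2\int\widetilde W\,d\sigma\ge c\,\mathcal D(\sigma)-C$. Drop the last sum in (11) and apply Lemma 2(c). The result is
$$E_+(\mu)-E_+(\rho_{I_+})\ge c\,\mathcal D_+(\mu)-C.$$
This proves the stability inequality when $\mathcal D_+(\mu)\ge C_*$, for a constant $C_*$ independent of $N$.

**Step 6: the remaining competitors.** Suppose $\mathcal D_+(\mu)\le C_*$. Then all the masses $m_v$, including $m_o$, are at most $C$. Integrating (10) gives
$$\iint\mathcal L\,d\mu_v\,d\mu_w\ge\int(L_{vw}+u_{vw})\,d\mu_v+\int(L_{vw}+u_{wv})\,d\mu_w-L_{vw}+r_{vw},$$
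where
$$\begin{aligned}
r_{vw}={}&(m_v-1)(m_w-1)L_{vw}+(m_w-1)\int u_{vw}\,d\mu_v\\
&+(m_v-1)\int u_{wv}\,d\mu_w-C\iint e_{vw}\,d\mu_v\,d\mu_w .
\end{aligned}$$

If $v\in I\cup\{o\}$, the first three terms are $O(b^3\mathcal D_v^{1/2}\mathcal D_w^{1/2})$. For $v=o$ this uses $L_{ow}=0$ and $u_{wo}=0$. If $v$ is new, they are $O(b^6\mathcal D_v^{1/2}\mathcal D_w^{1/2})$. To sum the terms $e_{vw}$, use $\sum_w\|\Phi J_w^*\|^2\le\|\Phi\|^2$. With (12), the old–new pairs contribute $O(b\mathcal D_+)$ and the new–new pairs contribute $O(b^2\mathcal D_+)$. Thus
$$\sum_{\{v,w\}}|r_{vw}|\le Cb\,\mathcal D_+ .$$

On each new cell, the one-variable terms cancel the term $F_w^{\rm int}$ in (11). On $K_v$ with $v\in I\cup\{o\}$, fix $\xi$ and use the notation of Step 2. By (4) and the definition of $\eta$,
$$\sum_{w\text{ child of }\xi}\big(L_{vw}+u_{vw}(x)\big)=\tfrac12f(Y)+\tfrac12df_Y[\Phi\eta^*].$$
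The remainder pin contributes
$$\tfrac12f(Y-\Phi\eta^*)=\tfrac12f(Y)-\tfrac12df_Y[\Phi\eta^*]+O(b^2\|\Phi\|^2).$$
The linear terms cancel, so
$$\widetilde W+\sum_w(L_{vw}+u_{vw})=W+O(b^2\|\Phi\|^2).$$

Inserting this into (11) yields
$$E_+(\mu)\ge E(\sigma)+\sum_wE_w(\mu_w)-2\sum_{\{v,w\}}L_{vw}-Cb\,\mathcal D_+(\mu),$$
with equality for $\mu=\rho_{I_+}$. The stability of the old stage and Lemma 2(c) now give
$$E_+(\mu)-E_+(\rho_{I_+})\ge\big(\min(c,c_0)-Cb\big)\,\mathcal D_+(\mu).$$
For large $N$ the new stage is stable. ∎

## 5. Proof of Theorem A

Start from the empty stage and apply Proposition 3 with $\varepsilon=2^{-g}$ at step $g=1,2,\dots$. Form the blocks from consecutive vectors of a fixed orthonormal basis, so that $P_g\to1$ strongly. Define
$$\rho=\sum_v(\operatorname{tr}z_v)^2\,\delta_{z_v/\operatorname{tr}z_v}.$$
By homogeneity, $\ell(x)=\sum_v\mathcal L(x,z_v)$.

**The support.** The statements on weights, separation and eigenvalues follow from the choice of $r$ and from Proposition 3(i). If $z_vu=0$ for all $v$, then $\Psi_vu=0$ for all $v$. Induction on $g$ gives $P_gu=0$, so $u=0$. Hence the ranges span a dense subspace.

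**Boundedness and continuity of $\ell$.** Iterating Proposition 3(iii) gives $\sum_v\langle u,z_vu\rangle^2\le C_0+1$ for $\|u\|\le1$. By polarization, $(u,u')\mapsto(\langle u,z_vu'\rangle)_v$ is a bounded sesquilinear map into $\ell^2$.

For $x=\Psi^*S\Psi$, the nontrivial eigenvalues of $xz_v$ are those of $S\Psi z_v\Psi^*$. Therefore
$$\mathcal L(x,z_v)\le C\|\Psi z_v\Psi^*\|^2. \tag{13}$$
Choosing $\Psi^*\Psi=|x|$ gives $\ell(x)\le C\|x\|^2$.

Let $x_k\to x$, with factors satisfying $\Psi_k^*\Psi_k=|x_k|$. The $\Psi_k$ are bounded, and $\|\Psi_kP_g^\perp\|^2=\operatorname{tr}(|x_k|P_g^\perp)$ tends to zero uniformly in $k$. So every subsequence has a further subsequence converging to a factor of $x$. Along it, the right side of (13) converges in $\ell^1$. Generalized dominated convergence gives $\ell(x_k)\to\ell(x)$.

**Minimality.** Summing the geometric series in Proposition 3(ii) gives the exact identity
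$$\ell(x)=\sum_{v\in I_g}\mathcal L(x,z_v)+V_g(x)\qquad\text{if }x=P_gxP_g. \tag{14}$$
For such $x$ we have $\Theta_{P_g}(x)=0$. Hence $W_g\le V_g-s(\operatorname{tr}x)^2$, with equality at the sites.

Replacing an atom $m\delta_{tx}$ by $mt^2\delta_x$ changes neither $\mathcal S$ nor the integral of $V_g-s(\operatorname{tr}x)^2$. So stability implies that $\rho_{I_g}$ minimizes
$$\mathcal S(\mu)+2\int\big(V_g-s(\operatorname{tr}x)^2\big)\,d\mu$$
among all finitely supported measures on $\{x\in\mathcal F:x=P_gxP_g\}$. The same holds for the corresponding finite part of $\rho$. By (14), this is inequality (1) for every finitely supported $\nu$ carried by these sets. The union of these sets is dense in $\mathcal F$.

Now let $\nu=\nu_+-\nu_-$ be general. Then $\nu_-\le\rho$, so $\nu_-$ is atomic with bounded support. If $\nu_+$ has bounded support, push it forward by uniformly bounded, finitely valued Borel maps into the dense union that converge pointwise to the identity. Truncate $\nu_-$ to finitely many atoms. The functions $\mathcal L$, $\ell$ and $\operatorname{tr}$ are continuous and bounded on bounded sets, so (1) passes to the limit.

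Finally, write
$$\Delta\mathcal S(\nu)=\mathcal S(\nu_+)+2\iint\mathcal L\,d\nu_+\,d(\rho-\nu_-)+\mathcal S(\nu_-)-2\int\ell\,d\nu_- .$$
The last two terms are finite, so $\Delta\mathcal S(\nu)$ is well defined in $(-\infty,\infty]$. Restricting $\nu_+$ to increasing balls and using monotone convergence proves (1) in general.

Taking $\nu=t\delta_x$ with $t\downarrow0$ gives $\ell(x)\ge s(\operatorname{tr}x)^2$. At an atom of $\rho$, small negative $t$ is also allowed, so $\ell=s$ there. The limiting eigenvalues $\beta_i$ are unitary invariants of $\rho$, which gives the last assertion. ∎

## 6. Proofs of Theorems B and C

Let $\epsilon_j$ be independent random signs. For vectors $a_j$ in a Hilbert space we have Khintchine's inequality
$$\mathbb E\Big\|\sum_j\epsilon_ja_j\Big\|^4\le3\Big(\sum_j\|a_j\|^2\Big)^2. \tag{15}$$
We also use the theorem of Rubio de Francia [13]: if $\psi_j$ are the Fourier projections of $\psi\in L^4(\mathbb R)$ onto disjoint intervals, then
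$$\Big\|\Big(\sum_j|\psi_j|^2\Big)^{1/2}\Big\|_4\le C\|\psi\|_4, \tag{16}$$
with an absolute constant. We apply it to each component of a function with values in $\mathbb C^{2n}$.

For a static system, define the random self-adjoint unitary operator
$$X_\delta=\sum_{j\in\mathbb Z}\epsilon_j\,1_{[j\delta,(j+1)\delta)}(H).$$

**Lemma 4.** *If $[u]<\infty$, then $\mathbb E\,[X_\delta u]^4\le C[u]^4$, and $\mathbb E\,[X_\delta u]^4\to0$ as $\delta\to0$.*

*Proof.* For these intervals, the left side of (16) tends to zero as $\delta\to0$, for every $\psi\in L^4$. Indeed, if $\hat\psi\in C_c^\infty$, only $O(1/\delta)$ of the $\psi_j$ are nonzero, and $\|\psi_j\|_4=O(\delta^{3/4})$ by the Hausdorff–Young inequality. Hence $\|\sum_j|\psi_j|^2\|_2=O(\delta^{1/2})$. The general case follows by density and (16).

Put $\psi_y(t)=|y|^{1/2}U_{-t}u$, so that $[u]^4=\int\|\psi_y\|_4^4\,d\mu(y)$. For almost every $y$, the function $\psi_y$ lies in $L^4$. It is the Fourier transform of a finite vector measure, which therefore has no atoms. Applying the spectral projection of $H$ for an interval to $u$ thus gives the corresponding Fourier projection $\psi_{y,j}$. By (15),
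$$\mathbb E\,[X_\delta u]^4\le3\int\Big\|\sum_j|\psi_{y,j}|^2\Big\|_2^2\,d\mu(y).$$
Both claims follow from (16) and dominated convergence. ∎

**Proof of Theorem B.** It suffices to show that the subspace $\mathcal E=\{u:[u]<\infty\}$ is infinite-dimensional and contains unit vectors with $[u]$ arbitrarily small. To see this, complete such a vector $e_1$ to an orthonormal family $e_1,\dots,e_{2n}$ in $\mathcal E$. For $x=\sum_i\alpha_i|e_i\rangle\langle e_i|\in\mathcal F$, inequality (3) gives
$$\ell(x)\le(1+\kappa)\Big(\sum_i|\alpha_i|\,[e_i]^2\Big)^2 .$$
We can make $x$ regular and of trace one with $\alpha_2,\dots,\alpha_{2n}$ arbitrarily small.

*(a)* By the closed graph theorem, $[u]\le C\|u\|$. For an orthonormal sequence $e_j$, the functions $g_j(y)=\langle e_j,|y|e_j\rangle$ are bounded in $L^2(\rho)$ and tend to zero pointwise. They therefore tend to zero weakly. By Mazur's lemma, there are convex combinations $\sum a_jg_j$ of arbitrarily small $L^2$ norm. Now apply (15) to the unit vectors $\sum_j\epsilon_j\sqrt{a_j}\,e_j$.

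This obstruction is akin to the nonexistence of state 2-designs in infinite dimensions [9].

*(b)* Lemma 4 supplies the unit vectors. The space $\mathcal E$ is invariant under $U_t$. If it were finite-dimensional, it would be spanned by eigenvectors of $H$. For an eigenvector, $[u]$ is $0$ or $\infty$, since the integrand does not depend on $t$. So $[\cdot]$ would vanish on $\mathcal E$, contrary to the hypothesis.

*(c)* A translation invariant system is static, so we reduce to (b). Write $U_a=\int e^{ik\cdot a}\,d\mathsf P(k)$ and $x_0=\Psi^*S\Psi$ with $\Psi^*\Psi=|x_0|$. Write
$$\Psi\,d\mathsf P(k)\,\Psi^*=M(k)\,dm(k),$$
where $m$ is a finite measure, $M(k)\ge0$ and $\operatorname{tr}M(k)=1$. Then
$$\operatorname{tr}(x_0U_ax_0U_a^{-1})=\iint e^{i(k-k')\cdot a}\operatorname{tr}\big(SM(k)SM(k')\big)\,dm(k)\,dm(k'). \tag{17}$$
This function lies in $L^2(da)$, by (3) and $\ell(x_0)<\infty$. The trace under the integral is nonnegative, because $SMS\ge0$.

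Since $\int\operatorname{tr}(SM)\,dm=\operatorname{tr}x_0=1$, the essential range of $M$ contains a matrix $M_0$ with $\operatorname{tr}(SM_0)\ne0$. Then
$$\operatorname{tr}(SM_0SM_0)=\|M_0^{1/2}SM_0^{1/2}\|^2>0.$$
Let $Z$ be the preimage under $M$ of a small ball around $M_0$. Then $m(Z)>0$, and the trace under the integral in (17) is bounded below by a positive constant on $Z\times Z$. By Plancherel's theorem and positivity, the image of $m|_Z\otimes m|_Z$ under $(k,k')\mapsto k-k'$ has an $L^2$ density.

Choose $e\in\mathbb C^{2n}$ with $\int_ZMe\,dm\ne0$, and put $u=\mathsf P(Z)\Psi^*e$. Then
$$\langle u,U_a|x_0|U_a^{-1}u\rangle=\iint_{Z\times Z}e^{i(k-k')\cdot a}\langle M(k)e,M(k')e\rangle\,dm(k)\,dm(k').$$
The inner product is bounded, so this function lies in $L^2(da)$. It is continuous and positive at $a=0$. Hence $0<[u]<\infty$, and (b) applies.

If $\ell(x_0)=\infty$, then (EL) fails as well. ∎

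**Proof of Theorem C.** Put $G=e^{i\theta X_\delta}=\cos\theta+i\sin\theta\,X_\delta$. Then $\|G-1\|_{\rm op}\le\theta$. Choose factors of $x$ and $y$ with $\Psi^*\Psi=|x|$ and $\Psi'^*\Psi'=|y|$. We have
$$\mathcal L(GxG^{-1},y)=\phi\big(\cos\theta\,\Psi\Psi'^*-i\sin\theta\,\Psi X_\delta\Psi'^*\big).$$

Let $x=\sum_i\alpha_i|e_i\rangle\langle e_i|$ be the spectral decomposition. Then
$$\int\|\Psi X_\delta\Psi'^*\|^4\,d\rho(y)\le2n\sum_i\alpha_i^2[X_\delta e_i]^4,\qquad \sum_i\alpha_i^2[e_i]^4\le\int\big(\operatorname{tr}|x||y|\big)^2d\rho(y).$$
By Lemma 4, (2) and dominated convergence, we can choose $\delta_k\to0$ and signs such that
$$\int_\Omega d\mu\int d\rho\,\|\Psi X_{\delta_k}\Psi'^*\|^4\to0.$$

Continuity and homogeneity give $|\phi(Y+Z)-\phi(Y)|\le\varepsilon\|Y\|^4+C_\varepsilon\|Z\|^4$ for every $\varepsilon>0$. Since $\|\Psi\Psi'^*\|^2=\operatorname{tr}|x||y|$, it follows from (2) that
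$$\int_\Omega d\mu(x)\int d\rho(y)\,\Big|\mathcal L(G_kxG_k^{-1},y)-\cos^4\theta\,\mathcal L(x,y)\Big|\longrightarrow0 .$$
This proves the claim about $\ell$. It also shows that the first term of $\mathfrak M$ tends to $2\cos^4\theta\,\mathcal A_\mu(\Omega)$. Since $G_k$ commutes with $U_t$, both area terms equal $\mathcal A_\mu(\Omega)$. This gives the stated limit.

Finally, consider the mollified Dirac sea. The vectors $e,e'$ in the range of $x_0$ are bounded and rapidly decreasing in momentum space. So $\langle e,U_ae'\rangle$ is the Fourier transform of $g\,\sigma$, where $\sigma$ is the invariant measure on the lower mass shell and $g$ is bounded and rapidly decreasing.

For Dirac mass $m$, the density of $\sigma*\sigma$ is the two-particle phase space volume $c\sqrt{1-4m^2/q^2}$ on its support, which is bounded. Hence $(g\sigma)*(g\sigma)$ has a bounded, rapidly decreasing density. By Plancherel's theorem, $\langle e,U_ae'\rangle\in L^4(\mathbb R^4)$. Thus the inner integral in (2) is a finite constant. The area of a ball is positive because $\mathcal L$ is positive near the diagonal. ∎

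**Remark.** The obstruction is also visible in finite dimension $f$. Averaging $\ell$ over the rank one projections shows that (EL) forces
$$s\le\frac{\gamma}{f(f+1)}\int\big(1+\|y\|^2\big)\,d\rho(y).$$
So an exhaustion with fixed $s$, uniformly bounded operators and total volume $o(f^2)$ cannot consist of minimizers.
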